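\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof:}\hspace{1mm}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}\hspace{1mm}}{\hfill$\Box$\medskip}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}

\title{List coloring, clique subdivisions, and the constant in the Erd\H{o}s--Fajtlowicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H(n)$ be the largest factor by which the chromatic number of an $n$-vertex graph can exceed the order of its largest clique subdivision. Confirming a conjecture of Erd\H{o}s and Fajtlowicz, Fox, Lee and Sudakov proved that $H(n)\le 10^{120}n^{1/2}/\log n$, while random graphs give a lower bound of the same form with constant $0.26$. We show that for large $n$ the constant lies between $0.52$ and $1.3$. In particular, random graphs are not asymptotically extremal. Our upper bound holds even for the list chromatic number. We also prove that every graph with no subdivision of $K_t$ has list chromatic number $O(t^2/\log t)$. This is best possible, and strengthens a recent theorem of Liu and Luo on the ordinary chromatic number.
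\end{abstract}

\section{Introduction}

A {\em $K_t$-subdivision} consists of $t$ {\em branch vertices} together with internally disjoint paths, one joining each pair of them. We write $\sigma(G)$ for the greatest $t$ such that a graph $G$ has a $K_t$-subdivision as a subgraph. A basic fact about this parameter, due to Bollob\'as and Thomason \cite{BT} and to Koml\'os and Szemer\'edi \cite{KS}, is that the average degree of $G$ is $O(\sigma(G)^2)$. The same bound follows for the chromatic number $\chi(G)$. It also follows for the {\em list chromatic number} $\chi_\ell(G)\ge\chi(G)$, the least $k$ such that $G$ can be properly colored whenever each vertex must take its color from a prescribed list of $k$ colors.

Haj\'os conjectured that in fact $\chi(G)\le\sigma(G)$. Catlin \cite{Ca} found counterexamples, and Erd\H{o}s and Fajtlowicz \cite{EF} observed that a typical $n$-vertex graph has $\chi(G)/\sigma(G)$ of order $n^{1/2}/\log n$. They conjectured that $H(n)$, the largest value of this ratio among $n$-vertex graphs, has the same order. This was proved by Fox, Lee and Sudakov \cite{FLS}, who gave the bounds
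\[
\Big(\frac{1}{e\sqrt2}-o(1)\Big)\frac{n^{1/2}}{\log n}\le H(n)\le 10^{120}\,\frac{n^{1/2}}{\log n}.
\]
The lower bound comes from the best random graph $G(n,p)$ with $p$ fixed. Our first theorem improves both sides and determines $H(n)$ to within a factor of $5/2$. Let $H_\ell(n)$ be defined like $H(n)$, with $\chi_\ell$ in place of $\chi$.

\begin{theorem}\label{main}
For all sufficiently large $n$,
\[ 0.52\,\frac{n^{1/2}}{\log n}\le H(n)\le H_\ell(n)\le 1.3\,\frac{n^{1/2}}{\log n}. \]
\end{theorem}

Fox, Lee and Sudakov also conjectured that every graph with no $K_t$-subdivision, whatever its order, has chromatic number $O(t^2/\log t)$. Very recently Liu and Luo \cite{LL} proved this, with an unspecified constant. Their reduction repeatedly partitions the vertex set and gives the classes disjoint sets of colors. For graphs of unbounded order this step has no direct analogue with lists, since even bipartite graphs have unbounded list chromatic number. We show that the bound nevertheless holds for list coloring, and we obtain a small constant for graphs with about $t^2$ vertices. The upper bound in Theorem \ref{main} is a consequence.

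\begin{theorem}\label{list}
There are absolute constants $C$ and $t_0$ such that the following holds for every $t\ge2$ and every $n$-vertex graph $G$ with no $K_t$-subdivision.
\begin{enumerate}
\item $\chi_\ell(G)\le Ct^2/\log t$.
\item If $t\ge t_0$ and $t^2\log^{-3}t\le n\le t^2\log^{1/4}t$, then $\chi_\ell(G)\le 0.648\,t\sqrt{\min(n,t^2/2)}/\log t$.
\end{enumerate}
\end{theorem}

Random graphs show that the first part is tight up to the value of $C$. Equivalently, it says that $\chi_\ell(G)=k$ forces $\sigma(G)=\Omega(\sqrt{k\log k})$. For minors in place of subdivisions, the optimal order of the list chromatic number was found recently in \cite{OA}.

The first part rests on a structure theorem. A {\em tree-partition} of a graph is a partition of its vertices into (possibly empty) parts indexed by the nodes of a tree, such that each edge lies inside a part or joins the parts of two adjacent nodes.

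\begin{theorem}\label{structure}
There are positive integers $C_1$ and $K_0$ such that the following holds for all sufficiently large $t$ and all integers $K$ with $K_0\le K\le\log^3t$. Every graph with no $K_t$-subdivision is the union of two spanning subgraphs $G_1$ and $G_2$, where
\begin{enumerate}
\item $G_1$ has a tree-partition with parts of size at most $K^{C_1}t^2$, in which the $G_1$-neighbors of each vertex lie in at most three parts, and
\item every vertex set $S$ spans at most $3|S|t^2/K$ edges of $G_2$.
\end{enumerate}
\end{theorem}

Earlier structure theorems, such as those of Grohe and Marx \cite{GM} and of Liu and Luo \cite{LL}, have pieces of unbounded size, which either exclude a minor or have nearly bounded degree. Here all pieces have size close to $t^2$, at the price of the sparse graph $G_2$.

\medskip
\noindent{\bf Notation.} We call a graph {\em $t$-free} if it has no $K_t$-subdivision. The neighborhood of $v$ is $N(v)$, and $\alpha(W)$ is the size of a largest independent subset of $W$. Logarithms are natural, and $\lambda$ always stands for $\log t$. From Section \ref{sec:tools} on, $t$ is assumed to be sufficiently large. Asymptotic notation there refers to $t\to\infty$, and may depend only on parameters that are declared fixed.

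\section{Deducing Theorem \ref{main} from Theorem \ref{list}}\label{sec:deduce}

Let $G$ have $n$ vertices, with $n$ large, and put $\sigma=\sigma(G)$ and $t=\sigma+1$. We have $\chi_\ell(G)\le n$, and also $\chi_\ell(G)\le512t^2\le2048\sigma^2$ by Theorem \ref{BTKS} below. Hence $\chi_\ell(G)/\sigma\le n^{1/2}/\log n$ unless
\[ \frac{n^{1/2}}{2048\log n}\le\sigma\le n^{1/2}\log n. \]
In this range $\lambda=(\frac12+o(1))\log n$ and $n\ge t^2\lambda^{-3}$. If $n\le t^2\lambda^{1/4}$, the second part of Theorem \ref{list} gives $\chi_\ell(G)/\sigma\le(1.296+o(1))n^{1/2}/\log n$. Otherwise $t=o(n^{1/2})$, and the first part gives $\chi_\ell(G)/\sigma=O(t/\lambda)=o(n^{1/2}/\log n)$. This proves the upper bound.

For the lower bound we blow up vertices into cliques, as Catlin \cite{Ca} did for odd cycles, but we start from a random graph. Let $q=e^{-2}$, fix $0<\epsilon<q$, and put $m=\lceil n^{1/2}\log^2n\rceil$ and $s_0=3\epsilon^{-2}\log m$. In $G(m,1-q)$, a given $s$-set is independent with probability $e^{-s(s-1)}$. It has fewer than $(q-\epsilon)\binom s2$ non-edges with probability at most $e^{-\epsilon^2s(s-1)}$. By union bounds, the second one over sets of size at least $s_0$, there is an $m$-vertex graph $F$ with independence number at most $\log m+2$ in which every set $S$ has at least $(q-\epsilon)\binom{|S|}2-s_0^2$ non-edges.

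Replace the vertices of $F$ by disjoint cliques of size at most $w=\lceil n/m\rceil$ and total size $n$, and join two cliques completely when they are adjacent in $F$. The resulting graph $G$ has $\chi(G)\ge n/(\log m+2)=(2-o(1))n/\log n$. Consider a clique subdivision in $G$ with $\sigma$ branch vertices, of which $x_i$ lie in the $i$th clique. Each non-adjacent pair of branch vertices needs an internal vertex of its own, so there are at most $n$ such pairs. Their number is $w^2$ times the expected number of non-edges of $F$ in a random set that contains each $i$ independently with probability $x_i/w$. Therefore
\[ n\ge(q-\epsilon)\sum_{i<j}x_ix_j-w^2s_0^2\ge(q-\epsilon)\frac{\sigma(\sigma-w)}2-w^2s_0^2. \]
As $ws_0=o(n^{1/2})$, we get $\sigma\le(1+o(1))\sqrt{2n/(q-\epsilon)}$. Letting $\epsilon\to0$ yields $H(n)\ge(\sqrt2/e-o(1))n^{1/2}/\log n$, and $\sqrt2/e>0.52$. \hfill$\Box$

\section{Tools and the plan of the proof}\label{sec:tools}

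We first state the results that we borrow, and then explain how the proof is put together. The Chernoff and Azuma inequalities and the Lov\'asz Local Lemma are used in their standard forms \cite{AS}.

\begin{theorem}\label{BTKS} {\bf (Bollob\'as--Thomason \cite{BT}, Koml\'os--Szemer\'edi \cite{KS})}
For every $t\ge2$, every $t$-free graph has average degree less than $512t^2$, and hence list chromatic number at most $512t^2$.
\end{theorem}

When the average degree is not far below this limit, there is a small highly connected subgraph. This comes from the work of Im, Kim, Kim and Liu \cite{IKKL}. The form below is contained in \cite[Lemma 2.6]{LL}, and it is the only result of \cite{LL} that we use.

\begin{theorem}\label{crux}
There is an absolute constant $C_0$ such that, for $t\lambda^{61}<d\le t^2$, every $t$-free graph of average degree at least $d$ has a $\lfloor d/4000\rfloor$-connected subgraph on at most $C_0t^2(1+\log(t^2/d))^{22}$ vertices.
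\end{theorem}

The next lemma, proved by dependent random choice, lets us join a small number of arbitrary pairs.

\begin{lemma}\label{DRC} {\bf (Fox--Lee--Sudakov \cite[Lemma 3.1]{FLS})}
A graph with $m$ vertices and $\delta\binom m2$ edges, where $\delta^2m\ge1600$, has a set $X$ of at least $\delta m/50$ vertices, any two of which are joined by at least $10^{-9}\delta^5m$ internally disjoint paths of length $4$ with no internal vertex in $X$.
\end{lemma}

The remaining four results are needed only for Theorem \ref{structure}.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] {\bf (Haxell \cite{Ha})} If the vertices of a graph of maximum degree at most $\Delta$ are split into nonempty classes of size at least $2\Delta$, then some independent set meets every class.
\item[(ii)] {\bf (DeVos et al.\ \cite{De})} A simple graph of minimum degree at least $200s$ has $s$ vertices and $\binom s2$ edge-disjoint paths, one joining each pair of these vertices.
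\item[(iii)] {\bf (Chekuri--Chuzhoy \cite{CC})} For $g\ge2$, a graph with no $g\times g$ grid minor has tree-width at most $g^{O(1)}$.
\item[(iv)] {\bf (Ding--Oporowski \cite{DO})} For $w,\Delta\ge1$, a graph of tree-width at most $w$ and maximum degree at most $\Delta$ has a tree-partition with parts of size $O(w\Delta)$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the argument}

Suppose first that $G$ has about $t^2$ vertices. We set aside a few colors, and color as many vertices as possible with the others. If the uncolored vertices span a sparse graph, the spare colors finish the job. Otherwise we find $t^{2-o(1)}$ uncolored vertices of roughly equal degree $d$, whose neighborhoods lie almost entirely in one set of at most about $t^2/2$ vertices. Among them, about $d$ missing edges can be replaced by paths. As $G$ is $t$-free, the density of non-edges is then at least about $2d/t^2$, and this produces large independent sets. One of them can be exchanged for a smaller subset of a color class, which is a contradiction. This exchange goes back to Erd\H{o}s and Szemer\'edi \cite{ES} and is applied in \cite{FLS} to a single independent set. We apply it to all color classes at once.

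For a general graph we use Theorem \ref{structure} twice, reducing first to $t^2\lambda^{O(1)}$ vertices and then to parts of size $t^2\lambda^{1/4}$. In the first reduction each piece draws its own random palette, which replaces a global division of the colors. To prove Theorem \ref{structure} we cover most edges by small highly connected subgraphs, and show that they can only overlap in a tree-like way.

Several of these themes appear in the proof of Liu and Luo \cite{LL}. They too reduce to graphs of these sizes, use tree-like partitions, route paths through the subgraphs of Theorem \ref{crux}, and use missing common neighbors to confine neighborhoods to a small set.

\section{Proof of Theorem \ref{list}}

In this section we assume Theorem \ref{structure}, which is proved in the next one. Throughout,
\[ t^2\lambda^{-3}\le n\le t^2\lambda^{1/4},\qquad z=\min(n,t^2/2),\qquad \eta=\lambda^{-1/3}. \]
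Note that $z\ge t^2\lambda^{-3}$ and $\eta n\le2\lambda^{-1/12}z$.

The first two lemmas share the following setting. Fix $b\ge0$ and put $\beta=\lambda^{-b-3}$. Let $G$ be a $t$-free graph on at most $t^3$ vertices, and let $V_0$ be a set of at most $n$ vertices. Let $X_0$ be a set of at least $t^2\lambda^{-b}$ vertices, any two of which are joined by at least $t^2\lambda^{-b}$ internally disjoint paths of length $4$ with no internal vertex in $X_0$.

For $W\subseteq X_0$ and $Z\subseteq V_0$, call $(W,Z)$ {\em stable} if for every $Y\subseteq Z$ with $|Y|\ge\eta^2n$, fewer than $\beta|W|$ vertices of $W$ have fewer than $\eta|Y|$ neighbors in $Y$. In a stable pair, almost all of $Z$ can be used to repair non-edges of $W$.

\begin{lemma}\label{stable}
Let $(W,Z)$ be stable with $|W|\ge t$, and let $m=\max(|Z|-3\eta n,\beta t^2)$. Then some vertex of $W$ is non-adjacent to at least $2m|W|/t^2$ other vertices of $W$. In particular, $m\le t^2/2$.
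\end{lemma}
\begin{proof}
Put each vertex outside $X_0$ into a set $R$ independently with probability $\eta/2$. By Chernoff's inequality, we can fix $R$ so that $|R\cap V_0|\le\eta n$ and every pair in $X_0$ is joined by at least $\eta^3t^2\lambda^{-b}/16>6\beta t^2$ internally disjoint paths of length $4$ with interior in $R$. Choosing paths greedily, we see that
\begin{equation}\label{reserve}
\mbox{any set of at most $2\beta t^2$ pairs in $X_0$ can be joined by paths with disjoint interiors in $R$.}
\end{equation}

Suppose that the lemma fails, so $W$ has fewer than $m|W|^2/t^2$ non-edges. Let $T$ be a uniformly random $t$-subset of $W$. It contains a given pair with probability $\pi\le t^2/|W|^2$, so its expected number of non-edges is less than $m$. If $m=\beta t^2$, then (\ref{reserve}) gives a $K_t$-subdivision. Hence $m=|Z|-3\eta n$.

We assign sets $C_e\subseteq Z\setminus R$ to some of the non-edges $e$ of $W$, one at a time. The {\em load} of a vertex $x$ is the sum of $\pi/|C_e|$ over the assigned $e$ with $x\in C_e$. Let $Y$ be the current set of vertices of $Z\setminus R$ with load less than $1-\eta$. The total load is always less than $m\le(1-\eta)(|Z|-2\eta n)$, so always $|Y|\ge\eta n$. As long as the ends of some unassigned non-edge $e$ have at least $\eta^3n$ common neighbors in $Y$, let $C_e$ be the set of these common neighbors. No load ever exceeds $1-\eta+1/(\eta^3n)\le1-\eta/2$.

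Consider $Y$ when the process stops. By stability, all but $\beta|W|$ vertices $v\in W$ have $|N(v)\cap Y|\ge\eta^2n$. For each such $v$, all but $\beta|W|$ vertices of $W$ have at least $\eta^3n$ neighbors in $N(v)\cap Y$. So at most $\beta|W|^2$ non-edges are unassigned, and with probability at least $1/2$ at most $2\beta t^2$ of them lie in $T$.

For $x\in Z$, let $f_x(T)$ be the sum of $1/|C_e|$ over the assigned $e\subseteq T$ with $x\in C_e$. Its mean is the load of $x$, and exchanging one vertex of $T$ changes it by at most $t/(\eta^3n)\le\lambda^4/t$. By Azuma's inequality, $f_x(T)>1-\eta/4$ with probability at most $\exp(-t^{1-o(1)})$. We can thus fix $T$ with at most $2\beta t^2$ unassigned non-edges and with $f_x(T)\le1-\eta/4$ for all $x\in Z$.

Let each assigned $e\subseteq T$ spread weight $1$ evenly over $C_e\setminus T$. Since $|C_e\setminus T|\ge(1-\eta/4)|C_e|$, no vertex receives more than $1$. By Hall's theorem, these non-edges have distinct common neighbors outside $R\cup T$. Joining the unassigned non-edges by (\ref{reserve}) completes a $K_t$-subdivision on $T$, a contradiction.
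\end{proof}

We now pass repeatedly to non-neighborhoods, as in \cite[Lemma 3.2]{FLS}. This may destroy stability, but stability can be restored at a total cost of only $t^{o(1)}$.

\begin{lemma}\label{indep}
There are sets $X\subseteq X_0$ and $Z\subseteq V_0$ and a number $d$ with $\beta t^2\le d\le z$ such that
\begin{enumerate}
\item[(i)] $|X|\ge t^{2-o(1)}$ and $|Z|\le z+3\eta n$;
\item[(ii)] every vertex of $X$ has at most $d+5\eta n$ neighbors in $Z$ and at most $\eta n$ in $V_0\setminus Z$;
\item[(iii)] every $W\subseteq X$ satisfies $|W|\le t^{1+o(1)}\rho^{-\alpha(W)}$, where $\rho=2d/t^2\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a set $Y$ witnesses that a pair $(W',Z')$ is not stable, we {\em refine} the pair: we delete $Y$ from $Z'$, and keep only the vertices of $W'$ with fewer than $\eta|Y|$ neighbors in $Y$. Starting from $Z'=V_0$, there can be at most $\eta^{-2}$ refinements. Together they shrink $W'$ by a factor of at most $\Lambda=\beta^{-1/\eta^2}=t^{o(1)}$. At all times, each vertex of $W'$ has at most $\eta|V_0\setminus Z'|\le\eta n$ neighbors in $V_0\setminus Z'$. These statements remain true if we also discard vertices of $W'$ between refinements.

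Refine $(X_0,V_0)$ until it becomes a stable pair $(X_1,Z)$. Then $|X_1|\ge t^{2-o(1)}$, and Lemma \ref{stable} gives $|Z|\le z+3\eta n$. By the pigeonhole principle, there are a number $d'$ and a set $X\subseteq X_1$ of size at least $\eta|X_1|/2$ whose vertices all have between $d'$ and $d'+\eta n$ neighbors in $V_0$. Put $d=\max(d'-4\eta n,\beta t^2)$. Since $d'\le|Z|+\eta n$, we have $d\le z$, and (i) and (ii) hold.

For (iii), start with $(W',Z')=(W,V_0)$ and repeat the following while $|W'|\ge t$. If the pair is not stable, refine it. If it is stable, then $|Z'|\ge d'-\eta n$, so by Lemma \ref{stable} some $v\in W'$ is non-adjacent to at least $\rho|W'|$ other vertices of $W'$. Select $v$ and replace $W'$ by these vertices. The selected vertices form an independent set, so at the end $t>|W'|\ge|W|\rho^{\alpha(W)}/\Lambda$.
\end{proof}

The next lemma contains the exchange argument. We allow several loosely connected parts, as the reduction will require this.

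\begin{lemma}\label{exchange}
Fix $a\ge1$. Let $G=(V,E)$ be a $t$-free graph with $|V|\le t^2\lambda^a$. Suppose that $V$ is partitioned into parts of size at most $n$, and that each vertex has at most $z/(\log\lambda)^2$ neighbors outside its own part. Then $\chi_\ell(G)\le0.648\,t\sqrt z/\lambda$.
\end{lemma}
\begin{proof}
By merging parts of size at most $n/2$, we may assume that there are at most $2\lambda^{a+3}+1$ parts. Given lists of size $\lfloor0.648\,t\sqrt z/\lambda\rfloor$, declare each color {\em spare} independently with probability $1/\lambda$. By Chernoff's inequality, we may assume that the list of every vertex $v$ contains at least $t^2\lambda^{-4}$ spare colors, and a set $L(v)$ of exactly $k=\lceil0.647\,t\sqrt z/\lambda\rceil$ other colors.

Properly color as many vertices as possible from the lists $L(v)$, and let $U$ be the set of uncolored vertices. If $G[U]$ has no subgraph of minimum degree at least $t^2\lambda^{-4}$, we can color it greedily with spare colors. So suppose that it has one. Apply Lemma \ref{DRC} to this subgraph, whose density is at least $\lambda^{-a-4}$, and intersect the resulting set with the part $V_0$ that contains the most of it. This gives a set $X_0\subseteq U\cap V_0$ as in the setting above, with $b$ depending only on $a$. Take $X,Z,d,\rho$ from Lemma \ref{indep}.

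For a color $c$, let $I_c$ be its color class and let $X_c=\{v\in X:c\in L(v)\}$. For $J\subseteq I_c$, put
\[ W_{c,J}=\{v\in X_c:N(v)\cap I_c\subseteq J\}. \]
We could uncolor $J$ and give color $c$ to any independent subset of $W_{c,J}$. By maximality $\alpha(W_{c,J})\le|J|$, and so
\begin{equation}\label{swap}
|W_{c,J}|\le t^{1+o(1)}\rho^{-|J|}.
\end{equation}
Let $p$ be a number with $\lambda^{-O(1)}\le p\le1$, to be chosen below. Set $p_u=p$ for $u\in Z$, and $p_u=\rho\lambda^{-a-4}$ for $u\notin Z$. For $v\in X$ and $S\subseteq V$, define
\[ \phi_v(S)=\sum_{u\in S\cap N(v)}\log\frac1{p_u}+\sum_{u\in S}\log\Big(1-p_u+\frac{p_u}\rho\Big). \]
All terms are nonnegative. Let $J$ contain each $u\in I_c$ independently with probability $p_u$. Taking expectations in (\ref{swap}) and dividing by the expectation of $\rho^{-|J|}$, we get
\[ \sum_{v\in X_c}e^{-\phi_v(I_c)}\le t^{1+o(1)}. \]
If $X_c$ is nonempty then so is $I_c$, by maximality, so there are at most $|V|$ such colors. We sum over them. By convexity and the disjointness of the color classes,
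\[ |V|\,t^{1+o(1)}\ge\sum_{v\in X}\sum_{c\in L(v)}e^{-\phi_v(I_c)}\ge\sum_{v\in X}k\,e^{-\phi_v(V)/k}. \]
As $k|X|/|V|\ge t^{2-o(1)}$, some $v\in X$ satisfies
\begin{equation}\label{lower}
\phi_v(V)\ge(1-o(1))k\lambda\ge(0.647-o(1))\,t\sqrt z.
\end{equation}

On the other hand, every logarithm in the definition of $\phi_v$ is $O(\log\lambda)$. The vertex $v$ has $o(z/\log\lambda)$ neighbors outside $Z$, and the vertices outside $Z$ contribute at most $|V|\lambda^{-a-4}=o(z)$ to the second sum. By Lemma \ref{indep}(i) and (ii), we therefore have
\[ \phi_v(V)\le\Phi+o(z),\qquad\mbox{where}\qquad\Phi=d\log\frac1p+z\log\Big(1-p+\frac p\rho\Big). \]
Since $z\le t\sqrt z$, we contradict (\ref{lower}) once we find $p$ with $\Phi\le0.646\,t\sqrt z$. Put $y=d/z\le1$.

\medskip\noindent{\bf Case 1}: $y+\rho\ge1$.

Take $p=1$. We have $z/t^2=\rho/(2y)$ and $\log(1/\rho)\le(1-\rho)/\sqrt\rho\le y/\sqrt\rho$. Hence
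\[ \frac{\Phi^2}{t^2z}=\frac\rho{2y}\log^2\frac1\rho\le\frac{\sqrt\rho}2\log\frac1\rho\le\frac1e<0.646^2. \]

\noindent{\bf Case 2}: $y+\rho<1$.

Take $p=\frac{y\rho}{(1-y)(1-\rho)}$, so that $\lambda^{-O(1)}\le p<1$ and $1-p+p/\rho=1/(1-y)$. Using $\log(1-\rho)\le-\rho$ and $-(1-y)\log(1-y)\le y-y^2/2$, we get
\[ \Phi=d\log\frac{1-\rho}{y\rho}-z(1-y)\log(1-y)\le d\Big(1+\log\frac1{y\rho}-\rho-\frac y2\Big). \]
Let $x=\sqrt{2y\rho}=2d/(t\sqrt z)$. Then $\rho+y/2\ge x$, so $\Phi\le\frac12h(x)\,t\sqrt z$, where $h(x)=x(1+\log2-2\log x-x)$. Now $h(1/2)<1.29$, $0<h'(1/2)<0.08$ and $h''\le-2$. Thus $h(x)\le1.29+0.08^2/4<1.292$ for all $x>0$, as required.
\end{proof}

For graphs of polynomial order, colors can be shared out at random among the classes of a vertex partition, an idea of Alon \cite{Al}. This extends the bound to a wider range.

\begin{lemma}\label{polylog}
For every fixed $a\ge1$ there is a constant $C(a)$ such that every $t$-free graph $G$ on at most $t^2\lambda^a$ vertices has $\chi_\ell(G)\le C(a)t^2/\lambda$.
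\end{lemma}
\begin{proof}
Apply Theorem \ref{structure} with $K=\lfloor\lambda^{1/(4C_1)}\rfloor$, so that the parts have size at most $n=t^2\lambda^{1/4}$. Let $S_0=V(G)$, and let $S_{i+1}$ consist of the vertices of $S_i$ with more than $t^2/\sqrt K$ neighbors in $G_2[S_i]$. Then $|S_{i+1}|\le6|S_i|/\sqrt K$, and $S_{i+1}$ is empty once $|S_i|\le t^2/\sqrt K$. So the number of nonempty sets $S_i$ is bounded in terms of $a$.

Split each $S_i\setminus S_{i+1}$ in two according to the bipartition of the tree. Inside each resulting set, no edge of $G_1$ joins different parts, and $G_2$ has maximum degree at most $t^2/\sqrt K$. Thus Lemma \ref{exchange} applies with $z=t^2/2$. We have partitioned $V(G)$ into a bounded number $r$ of sets, each inducing a graph of list chromatic number at most $t^2/(2\lambda)$. Given lists of size at least $rt^2/\lambda$, allot each color to one of these sets uniformly and independently. By Chernoff's inequality, with positive probability every vertex has at least $t^2/(2\lambda)$ of its colors allotted to its own set. The sets can then be colored separately.
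\end{proof}

\begin{proofof}{Theorem \ref{list}}
The second part is Lemma \ref{exchange} with a single part. For the first, Theorem \ref{BTKS} lets us assume that $t$ is large. Apply Theorem \ref{structure} with $K=\lceil\lambda^2\rceil$. The parts have size at most $t^2\lambda^a$, where $a=2C_1+1$.

We remove the vertices of $G$ in {\em batches}. Let $S$ be the set of remaining vertices, and call $v\in S$ {\em heavy} if it has more than $t^2/\lambda$ neighbors in $G_2[S]$. At most $6|S|/\lambda$ vertices are heavy. So there is a part $V'$ meeting $S$ such that at most a $6/\lambda$ fraction of $V'\cap S$ is heavy. The other vertices of $V'\cap S$ form the next batch. Put $r=a+2$, and call the first $r$ batches taken from each part {\em major}. In each part, at most $t^2\lambda^a(6/\lambda)^r\le t^2/\lambda$ vertices lie outside the major batches.

Let $B(v)$ be the batch containing $v$, and let $\cB(v)$ be the set of major batches other than $B(v)$ that contain a $G_1$-neighbor of $v$. Then $|\cB(v)|\le3r$. Among the neighbors of $v$ removed after $B(v)$, at most $t^2/\lambda$ are joined to $v$ in $G_2$, and at most $3t^2/\lambda$ of the others lie outside major batches. Hence all but $4t^2/\lambda$ of them lie in batches of $\cB(v)$.

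Suppose each vertex $v$ has a list $L(v)$ of at least $2^{3r+2}(C(a)+4)t^2/\lambda$ colors. Give each batch $B$ a palette $\Gamma_B$ containing each color with probability $1/2$, all choices being independent, and let
\[ L'(v)=\big(L(v)\cap\Gamma_{B(v)}\big)\setminus\bigcup_{B\in\cB(v)}\Gamma_B. \]
By Chernoff's inequality, the event $|L'(v)|<(C(a)+4)t^2/\lambda$ has probability at most $e^{-t}$. It depends on at most $3r+1$ palettes. Each palette $\Gamma_B$ affects only the vertices of $B$ and their $G_1$-neighbors, which number at most $t^5$. By the Local Lemma, we can avoid all these events.

Now color the batches from the lists $L'$, in the reverse of the order of removal. When we reach $B(v)$, no color of $L'(v)$ appears on a batch of $\cB(v)$. So at least $C(a)t^2/\lambda$ colors of $L'(v)$ appear on no colored neighbor of $v$. By Lemma \ref{polylog}, the coloring extends to the whole batch.
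\end{proofof}

\section{Proof of Theorem \ref{structure}}

Let $K_0$ be a large absolute constant, and let $K_0\le K\le\lambda^3$. A {\em hub} is a $\lceil t^2/K^2\rceil$-connected graph on at most $Kt^2$ vertices. By Theorem \ref{crux},
\begin{equation}\label{hub}
\mbox{every $t$-free graph of average degree at least $t^2/K$ contains a hub.}
\end{equation}
We begin with a lemma that will dispose of vertices of large degree. Its first step is the weighted form of dependent random choice (see \cite{AKS,FS}).

\begin{lemma}\label{unbalanced}
Let $A$ and $B$ be disjoint vertex sets in a $t$-free graph. If every vertex of $A$ has at least $t^2/K$ neighbors in $B$, then $|A|\le K^{18}|B|$.
\end{lemma}
\begin{proof}
Keep exactly $\lceil t^2/K\rceil$ edges from each vertex of $A$ to $B$, and delete all other edges. Put $\theta=K^{-6}$, and call two vertices of $A$ {\em close} if they have at least $\theta t^2$ common neighbors.

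Let $A_v$ be the set of vertices close to $v\in A$. We claim that $|A_v|\le t^2/\theta^2$. Suppose not. For a pair $e\subseteq N(v)$, let $c(e)$ count its common neighbors in $A_v$. Choose $u\in A_v$ uniformly, and then a uniform $t$-subset $T$ of $N(u)\cap N(v)$. A pair $e$ lies in $T$ with probability at most $c(e)/(|A_v|\theta^2t^2)$, and there are at most $t^4$ pairs. So some choice of $T$ has $\sum_{e\subseteq T}1/c(e)\le1$. The $i$th smallest value of $c(e)$ in $T$ is then at least $i$, and we can greedily choose distinct common neighbors for all pairs of $T$. This is a $K_t$-subdivision, which proves the claim.

Split $A$ into $K^{18}=\theta^{-3}$ classes so as to minimize the number of close pairs inside classes. Then each vertex is close to at most $\theta t^2$ others in its class. If $|A|>K^{18}|B|$, some class $A'$ is larger than $B$, and by (\ref{hub}) the graph on $A'\cup B$ contains a hub. At least $t^4/K^4$ walks of length $2$ in this hub start at any given one of its vertices in $A'$. Counting them by their other end gives at most $(\theta t^2+1)t^2+Kt^2\cdot\theta t^2<t^4/K^4$, a contradiction.
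\end{proof}

Put $M=K^{21}$. The deletion process in the next proof is familiar from defective coloring \cite{OOW}.

\begin{lemma}\label{cover}
Every $t$-free graph $G$ has a family $\cQ$ of edge-disjoint hubs such that each vertex lies in at most $M$ of them, and the edges in none of them have an orientation with all out-degrees at most $2t^2/K$.
\end{lemma}
\begin{proof}
A $t$-free graph with $m$ vertices and minimum degree at least $t^2/K$ has an edge whose ends both have degree at most $K^{19}t^2$. Indeed, the set $B$ of vertices of larger degree has size at most $512m/K^{19}$ by Theorem \ref{BTKS}. If it met every edge, Lemma \ref{unbalanced} would give $m\le(K^{18}+1)|B|<m$.

We can therefore dismantle $G$ as follows. If some vertex has current degree less than $t^2/K$, orient its remaining edges away from it and delete it. Otherwise, move an edge as above to a graph $G'$. When a vertex receives its first edge in $G'$, its current degree is at most $K^{19}t^2$. So this number bounds the maximum degree of $G'$.

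Let $\cQ$ be a maximal family of edge-disjoint hubs in $G'$. Hubs have minimum degree at least $t^2/K^2$, so each vertex is in at most $M$ of them. By (\ref{hub}), every subgraph formed by uncovered edges of $G'$ has a vertex of degree less than $t^2/K$. Hence these edges can also be oriented with out-degrees at most $t^2/K$.
\end{proof}

Fix such $G$ and $\cQ$. From now on, hubs are members of $\cQ$. A {\em port system} consists of pairwise disjoint sets $P_{QQ'}\subseteq V(Q)\cap V(Q')$, one for each unordered pair of distinct hubs, whose union $P$ has at most $t^2/M^6$ vertices in every hub. Paths will pass from one hub to another at ports, that is, at vertices of $P$.

\begin{lemma}\label{route}
Given a port system, there do not exist hubs $Q_1,\dots,Q_t$ and paths $\Pi_{ij}$ from $Q_i$ to $Q_j$ $(i<j)$ in the complete graph on $\cQ$, trivial when $Q_i=Q_j$, such that each hub occurs at most $t/M^6$ times among $Q_1,\dots,Q_t$ and each pair $e$ of hubs is an edge of at most $|P_e|$ of the paths.
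\end{lemma}
\begin{proof}
Suppose they exist. Choose distinct vertices $v_i\in V(Q_i)\setminus P$, and a different port in $P_e$ for each use of an edge $e$. Then $\Pi_{ij}$ gives a sequence that starts at $v_i$, runs through ports and ends at $v_j$, with each two consecutive terms lying in the corresponding hub of $\Pi_{ij}$. Call such a consecutive pair a {\em request} in that hub. Each port is in at most two requests, and a request in $Q$ with no port is a pair $v_iv_j$ with $Q_i=Q_j=Q$. So each hub has at most $3t^2/M^6$ requests.

By Menger's theorem, the ends of a request in $Q$ are joined by at least $t^2/M$ internally disjoint paths in $Q$. As $Q$ has at most $Mt^2$ vertices, at most $t^2/(2M)$ of these paths have more than $2M^2$ internal vertices. At most $t^2/M^6+t$ have an internal vertex in $P\cup\{v_1,\dots,v_t\}$. Call the others the {\em candidates} for the request. There are at least $t^2/(3M)$ of them.

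A vertex lies in at most $M$ hubs, so it is internal to at most $3t^2/M^5$ candidates in total. Each candidate thus shares an internal vertex with at most $6t^2/M^3$ others. By Theorem \ref{known}(i), we can choose one candidate for each request so that their interiors are disjoint. Together they form a $K_t$-subdivision with branch vertices $v_1,\dots,v_t$, a contradiction.
\end{proof}

\begin{proofof}{Theorem \ref{structure}}
Let $F$ be the graph on $\cQ$ in which two hubs are adjacent if they share at least $t^2/M^{30}$ vertices. Call all other pairs of distinct hubs {\em weak}. For every hub $Q$ we have $\sum_{Q'}|V(Q)\cap V(Q')|\le M^2t^2$, so $F$ has maximum degree at most $M^{32}$.

We discard hubs one at a time. For a remaining hub $Q$, consider the set of its vertices that lie in some remaining hub $Q'$ with $QQ'$ weak. If this set has fewer than $t^2/M^2$ vertices, name it $S(Q)$ and discard $Q$. Let $\cQ'$ be the family left when no further hub can be discarded. We claim that there is a port system for $\cQ$ with
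\begin{equation}\label{ports}
|P_e|\ge\frac{t^2}{M^{41}}\ \mbox{ for all }e\in E(F),\qquad
\sum_{Q'\in\cQ':\ QQ'\ {\rm weak}}|P_{QQ'}|\ge\frac{t^2}{M^{13}}\ \mbox{ for all }Q\in\cQ'.
\end{equation}
Let each vertex in at least two hubs independently become a port with probability $M^{-8}$. If it does, it joins $P_e$ for a uniformly random pair $e$ of hubs containing it. The expected number of ports in a hub is at most $t^2/M^7$. A vertex common to $Q$ and $Q'$ joins $P_{QQ'}$ with probability at least $M^{-10}$, so the two quantities in (\ref{ports}) have means at least $t^2/M^{40}$ and $t^2/M^{12}$. All three are sums of independent indicators, and $M\le\lambda^{63}$, so each required inequality fails with probability at most $e^{-t}$. Each inequality concerns the vertices of one hub, each hub accounts for at most $M^{32}+2$ of them, and each hub meets at most $M^2t^2$ hubs. The Local Lemma now proves the claim.

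\medskip\noindent{\bf Step 1}: $\cQ'$ is empty.

Suppose not. For each integer $1\le\mu\le t^2/M^{30}$, let $F_\mu$ be the graph on $\cQ'$ formed by the weak pairs $e$ with $|P_e|\ge\mu$. By (\ref{ports}),
\[ \sum_\mu|E(F_\mu)|\ge\frac{|\cQ'|t^2}{2M^{13}}>\frac{1200|\cQ'|t^2}{M^{15}}\ge\sum_\mu\frac{600|\cQ'|t}{\sqrt\mu}. \]
So some $F_\mu$ has a subgraph of minimum degree at least $600t/\sqrt\mu\ge200s$, where $s=\lceil2t/\sqrt\mu\rceil$. Theorem \ref{known}(ii) gives $s$ hubs joined in pairs by edge-disjoint paths of $F_\mu$. Choose $Q_1,\dots,Q_t$ among these hubs, using each at most $\lceil t/s\rceil\le\sqrt\mu\le t/M^6$ times, and let the $\Pi_{ij}$ be the corresponding paths. Each edge is used at most $\mu$ times, contradicting Lemma \ref{route}.

\medskip\noindent{\bf Step 2}: $F$ has no $g\times g$ grid minor, where $g=M^{42}$.

Suppose it has one, and let $R_h$ be the union of the branch sets in row $h$ and column $h$. The sets $R_1,\dots,R_g$ are connected and pairwise intersect, and each hub lies in at most two of them. Assign to each $i\le t$ an index $h(i)\le g$, using each index at most $2t/g$ times. Let $Q_i$ be a hub in the branch set at position $(h(i),h(i))$, and choose $\Pi_{ij}$ in $F[R_{h(i)}\cup R_{h(j)}]$. Each hub, and hence each edge, lies on at most $4t^2/g\le t^2/M^{41}$ of these paths. This again contradicts Lemma \ref{route}.

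\medskip\noindent{\bf Step 3}: the decomposition.

By Step 1, $S(Q)$ is defined for every hub. Let $G_1$ consist of the edges of the graphs $Q-S(Q)$, and let $G_2$ consist of all other edges of $G$. Orient each edge of $Q$ that meets $S(Q)$ towards an end in $S(Q)$. This adds at most $M\cdot t^2/M^2\le t^2/K$ to each out-degree in Lemma \ref{cover}. So $G_2$ has an orientation with out-degrees at most $3t^2/K$, which gives the second assertion.

By Step 2 and Theorem \ref{known}(iii) and (iv), $F$ has a tree-partition with at most $M^{O(1)}$ hubs at each node. Root the tree. For a vertex $v$ of $G$, consider the hubs $Q$ with $v\in V(Q)\setminus S(Q)$. No two of them form a weak pair, since otherwise $v$ would lie in $S(Q)$ for the one discarded first. So they form a clique in $F$, and occupy at most two nodes, which are adjacent. Place $v$ at the occupied node $x(v)$ nearest to the root. If there are no such hubs, then $v$ is isolated in $G_1$, and we place it alone at a new leaf. Each node receives at most $K^{O(1)}t^2$ vertices.

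If $uv$ is an edge of $Q-S(Q)$, then each of $x(u)$ and $x(v)$ is either the node of $Q$ or its parent. Thus we have a tree-partition of $G_1$. Moreover, $x(u)$ is $x(v)$, or the parent of $x(v)$, or the only child of $x(v)$ occupied by the clique of $v$. This gives the first assertion.
\end{proofof}

\section{Concluding Remarks}

Theorem \ref{main} does not decide whether $H(n)\log n/n^{1/2}$ converges. A factor of $2$ in the remaining gap has a familiar source. Lemma \ref{indep} builds independent sets greedily, and in a dense random graph the largest independent sets are twice as large as the greedy ones. Closing this part of the gap may well require progress of the kind needed for diagonal Ramsey numbers.

The constant in the first part of Theorem \ref{list} is large, whereas the second part gives $\chi_\ell(G)\le0.46\,t^2/\log t$ throughout its range. In the other direction, the construction of Section \ref{sec:deduce} with $q=1/e$ gives $t$-free graphs with chromatic number at least $(\frac1{4e}-o(1))t^2/\log t$.

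\begin{question}
Is the maximum list chromatic number of a $t$-free graph attained, up to a factor $1+o(1)$, by graphs on $O(t^2)$ vertices?
\end{question}

One may also ask whether the bound $O(t^2/\log t)$ holds for correspondence coloring. Theorem \ref{structure} is available for this problem, but both the exchange argument and the random palettes rely on a color having the same meaning at every vertex.

\end{document}
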